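# EXTENDED $L^2$ HOMOLOGY, RANK FUNCTIONS AND EXACT MORSE INEQUALITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Morse inequalities which M. Farber derived from extended $L^2$ homology, and obtain a system which is the best possible for given extended homology. We then let the coefficients range over all Sylvester rank functions of the integral group ring. The resulting inequalities are shown to be asymptotically exact on products with large 2-connected manifolds, whatever the fundamental group. The proof rests on a formula for the least rank of a matrix over a ring, which also answers a question of T. F. Hung and H. Li. Finally, characteristic classes give a further inequality, which may exceed all the others by an arbitrarily large amount.

## § 0. Introduction

This paper studies how many critical points can be detected by twisted homology. Let $X$ be a closed connected manifold with fundamental group $\pi$, and let $m_i(f)$ be the number of critical points of index $i$ of a Morse function $f$ on $X$. Sharpening the inequalities of S. P. Novikov and M. A. Shubin [NS], M. Farber proved in [F, Theorem 8.2] that
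$$m_i(f)\ \ge\ r^{-1}\,\mu\big[\mathcal H_i(X,M)\oplus T(\mathcal H_{i-1}(X,M))\big].\tag{1}$$
Here $M=\ell^2(\pi)\otimes V$ for an $r$-dimensional representation $V$, $\mathcal H_i$ is extended $L^2$ homology, $T$ is the torsion part, and $\mu$ is the minimal number of generators. We improve (1) in three steps. Write $s_i(f)=m_i(f)-m_{i-1}(f)+m_{i-2}(f)-\cdots$.

First, we extract from the extended homology integers $\nu_i(X,M)$ such that $r\,s_i(f)\ge\nu_i(X,M)$. These inequalities imply (1), and are strictly stronger. They are the *only* restrictions which extended homology places on the ranks of a free complex (Theorems 2.2 and 2.4).

Secondly, we vary the coefficients. Every Sylvester rank function $\operatorname{rk}$ on $\mathbb Z\pi$ defines Betti numbers $b_i(X;\operatorname{rk})$, and it is elementary that
$$s_i(f)\ \ge\ \beta_i(X)=\max_{\operatorname{rk}}\ \sum_{j\le i}(-1)^{i-j}b_j(X;\operatorname{rk}).\tag{2}$$
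We show that $\nu_i(X,M)\le r\beta_i(X)+1$ for all $M$, while $\beta_i$ may be arbitrarily larger than every $r^{-1}\nu_i$. The main result, Theorem 5.3, is a converse to (2): *on products of $X$ with large 2-connected manifolds having torsion-free homology, all the inequalities (2) are asymptotically attained by a single Morse function.* Nothing is assumed about $\pi$ or $\dim X$. For instance, if $\mathcal M$ denotes the least total number of critical points of a Morse function, then
$$\lim_{k\to\infty}4^{-k}\,\mathcal M\big(X\times(S^3\times S^4)^k\big)\ =\ \max_{\operatorname{rk}}\ \sum_i b_i(X;\operatorname{rk}).\tag{3}$$

Thirdly, the passage to products cannot be omitted. In § 6 we obtain an inequality from the Chern classes of a family of homology groups. For suitable 9-manifolds with free fundamental group of rank 3, it forces arbitrarily many critical points of index 3, while (1), its strengthening, and (2) force at most four.

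Let me indicate the closest earlier work. Versions of (1) for flat Hilbertian bundles and closed 1-forms were given by V. Mathai and M. Shubin [MS]. S. Smale [Sm] proved exactness of the integral Morse inequalities for simply connected manifolds of dimension at least 6. A. Pajitnov [P] found the asymptotics of the Morse numbers of cyclic covers for free abelian $\pi$. V. V. Sharko [Sh], [Sh1] expressed Morse numbers in high dimensions through numbers of generators of modules over the group ring, later with the help of $L^2$ invariants; § 2 follows his idea of a minimal complex. For a recent discussion of the non-simply connected case see [MTW]. I know of no earlier theorem showing that Betti number inequalities are asymptotically exact for an arbitrary fundamental group.

The algebraic core is Theorem 3.4. It implies that every ring with the rank condition has a Sylvester rank function, as asked in [HL, § 3]. Its proof combines the duality argument of K. Goodearl and D. Handelman [GH] with the degeneration technique for tensors of D. Bini [Bi] and V. Strassen [St]. In § 5 we use the fact that large multiples of a stably free module become free, cf. [La]. The examples of § 6 adapt an idea of R. Swan [Sw].

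## § 1. Generators of virtual Hilbertian modules

This section recalls the extended category and computes Farber's invariant $\mu$ in spectral terms.

**1.1.** Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state. Hilbertian modules are finitely generated and are supplied with admissible scalar products. We use the following facts from [F, §§ 2–4].

An object of the abelian category $\mathcal E(\mathcal A)$ is a morphism $\mathcal X=(\alpha:A'\to A)$ of Hilbertian modules. A morphism from a Hilbertian module $Q$ to $\mathcal X$ is represented by a map $g:Q\to A$. It is an epimorphism if and only if $A=\alpha(A')+g(Q)$. The number $\mu(\mathcal X)$ is the least rank of a free module which maps onto $\mathcal X$.

Every $\mathcal X$ is the direct sum of its projective part $P(\mathcal X)=A/\overline{\alpha(A')}$ and its torsion part $T(\mathcal X)$. A torsion object can be written as $(\alpha:A\to A)$ with $\alpha$ positive and injective. Restricting $\alpha$ to the spectral subspace of an interval $[0,\delta]$, $\delta>0$, does not change its isomorphism class.

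The extended homology of a complex is $\mathcal H_i(C)=(\partial:C_{i+1}\to Z_i)$, where $Z_i$ is the module of cycles.

**1.2.** Denote by $\operatorname{Dim}Q$ the dimension of $Q$ with values in the centre of $\mathcal A$. It is positive and additive, and $\operatorname{Dim}\ell^2(\mathcal A)=1$. One has $\operatorname{Dim}Q\le\operatorname{Dim}Q'$ if and only if $Q$ is isomorphic to a direct summand of $Q'$, and equality means isomorphism [KR, 8.4.3]. An injective morphism with dense image preserves $\operatorname{Dim}$, by polar decomposition.

For $\mathcal X=(\alpha:A'\to A)$ let $E_\lambda$ be the spectral projector of $\alpha\alpha^*$ for the interval $[0,\lambda]$, and put
$$F_{\mathcal X}(\lambda)=\operatorname{Dim}E_\lambda A .$$

**1.3. Lemma.** *A Hilbertian module $Q$ admits an epimorphism onto $\mathcal X$ if and only if $\operatorname{Dim}Q\ge F_{\mathcal X}(\lambda)$ for some $\lambda>0$. In particular, $\mu(\mathcal X)$ is the least integer $k$ such that $F_{\mathcal X}(\lambda)\le k$ for some $\lambda>0$.*

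*Proof.* The image of $\alpha$ contains $(1-E_\lambda)A$, so $E_\lambda A$ maps onto $\mathcal X$. If $\operatorname{Dim}Q\ge F_{\mathcal X}(\lambda)$, then $Q$ maps onto $E_\lambda A$.

Conversely, suppose that $(\alpha,g):A'\oplus Q\to A$ is onto. Its adjoint is bounded below, so $\|\alpha^*x\|^2+\|g^*x\|^2\ge2\lambda\|x\|^2$ for some $\lambda>0$. On $E_\lambda A$ this gives $\|g^*x\|^2\ge\lambda\|x\|^2$. Hence $g^*$ embeds $E_\lambda A$ in $Q$ as a closed submodule. $\square$

## § 2. The Morse inequalities of extended homology

Here we find all the restrictions which extended homology imposes on a free complex. All complexes vanish in negative degrees. For a sequence $x=(x_j)_{j\ge0}$ put
$$s_i(x)=\sum_{j\le i}(-1)^{i-j}x_j,\qquad\text{so that}\qquad x_i=s_i(x)+s_{i-1}(x).$$

**2.1. Definition.** Let $C$ be a complex of Hilbertian modules, and let $h_j=\operatorname{Dim}P(\mathcal H_j(C))$. We denote by $\nu_i(C)$ the least integer $k$ such that
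$$F_{\mathcal H_i(C)}(\lambda)-s_{i-1}(h)\le k\quad\text{for some }\lambda>0 .$$

By Lemma 1.3, this condition says that $\mathcal H_i(C)$ is a quotient of a Hilbertian module of dimension at most $k+s_{i-1}(h)$. Thus $\nu_i(C)$ depends only on the isomorphism classes of the objects $\mathcal H_j(C)$, $j\le i$.

**2.2. Theorem.** *Let $c=(c_i)_{i\ge0}$ be a sequence of integers. A free complex $D$ with $\operatorname{rank}D_i=c_i$ and $\mathcal H_i(D)\simeq\mathcal H_i(C)$ for all $i$ exists if and only if $s_i(c)\ge\nu_i(C)$ for all $i$.*

*Proof.* Suppose that $D$ exists, and let $d_i=\operatorname{Dim}\overline{\partial D_{i+1}}$. Then $\operatorname{Dim}Z_i=d_i+h_i$ and $\operatorname{Dim}Z_i^\perp=d_{i-1}$. Therefore $c_i=d_i+h_i+d_{i-1}$, that is,
$$d_i=s_i(c)-s_i(h).\tag{4}$$
Hence $F_{\mathcal H_i(D)}(\lambda)\le\operatorname{Dim}Z_i=s_i(c)+s_{i-1}(h)$, which gives $\nu_i\le s_i(c)$.

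Conversely, assume the inequalities and define $d_i$ by (4). Write $\mathcal H_i(C)=H_i\oplus T_i$, with $H_i$ projective and $T_i$ torsion. The hypothesis says that $F_{T_i}(\lambda)\le d_i$ for some $\lambda>0$. By 1.1 we may then write $T_i=(\alpha_i:A_i\to A_i)$, with $\alpha_i$ positive and injective and $\operatorname{Dim}A_i\le d_i$.

The element $d_i-\operatorname{Dim}A_i$ is positive and is a difference of dimensions. By 1.2 it is the dimension of some module $Q_i$. Put
$$B_i=A_i\oplus Q_i,\qquad B_{-1}=0,\qquad D_i=B_i\oplus H_i\oplus B_{i-1}.$$
Let the differential vanish on the first two summands of $D_i$, and map the third to the first summand of $D_{i-1}$ by $\alpha_{i-1}\oplus\mathrm{id}$. Then $\mathcal H_i(D)\simeq H_i\oplus T_i$. Since $\operatorname{Dim}D_i=c_i$, the module $D_i$ is free of rank $c_i$. $\square$

**2.3. Corollary.** *One has $\nu_i(C)+\nu_{i-1}(C)\ge\mu[\mathcal H_i(C)\oplus T(\mathcal H_{i-1}(C))]$.*

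*Proof.* Theorem 2.2 gives a free complex with the same homology and with ranks $\nu_i+\nu_{i-1}$. By [F, Theorem 8.1], the $i$-th rank of any free complex is at least $\mu[\mathcal H_i\oplus T(\mathcal H_{i-1})]$. $\square$

From now on $M$ is a Hilbertian $(\mathcal A-\pi)$-bimodule which is free of rank $r\ge1$ over $\mathcal A$, for example $\ell^2(\pi)\otimes V$. We put $\nu_i(X,M)=\nu_i(M\otimes_\pi C_*(\tilde X))$. It is a homotopy invariant, as is the extended homology [F, 6.4].

**2.4. Theorem (Morse inequalities).** *Every Morse function $f$ on $X$ satisfies $r\,s_i(f)\ge\nu_i(X,M)$ for all $i$. Consequently*
$$r\,m_i(f)\ \ge\ \nu_i(X,M)+\nu_{i-1}(X,M)\ \ge\ \mu\big[\mathcal H_i(X,M)\oplus T(\mathcal H_{i-1}(X,M))\big].$$

*Proof.* The cell structure defined by $f$ gives a free complex with ranks $r\,m_i(f)$. Apply 2.2 and 2.3. $\square$

**2.5. Examples.** Let $X=\mathbb RP^n$, $n\ge2$. The right side of (1) vanishes for $0<i<n$, whatever $V$ is. For $M=\ell^2(\pi)$ we have $\mathcal A=\mathbb C\oplus\mathbb C$ and $s_i(h)=((-1)^i,0)$ for $0\le i<n$. Thus $\nu_i=1,0,1,0,\dots$ in this range, and Theorem 2.4 gives $m_i(f)\ge1$.

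The torsion part also gives more than in (1). Let $X$ be the Klein bottle, and let $M=\ell^2(\mathbb Z)$, pulled back by the fibration $X\to S^1$. Then $\mathcal H_0$ and $\mathcal H_1$ are the torsion objects given by multiplication by $z-1$ and $z+1$ on $L^2(S^1)$. By Lemma 1.3, $\mu(\mathcal H_1\oplus\mathcal H_0)=1$, whereas $\nu_1+\nu_0=2$.

## § 3. The least rank of a matrix

This section is purely algebraic. We show that the least value of a rank function on a matrix equals the asymptotic size of the identity block which can be extracted from it.

**3.1.** Let $R$ be a ring with unit. A $q\times p$ matrix is viewed as a homomorphism of left modules $R^q\to R^p$; empty matrices are allowed. Write $b\le a$ if $b=uav$ for some matrices $u,v$. This relation is transitive and compatible with direct sums. We assume that $R$ satisfies the *rank condition*: $I_p\le I_q$ implies $p\le q$. A group ring $\mathbb Z\pi$ does so, since it maps to $\mathbb Z$.

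A *Sylvester rank function* [Ma] assigns to each matrix $a$ a real number $\operatorname{rk}a\ge0$ in such a way that $\operatorname{rk}0=0$, $\operatorname{rk}I_1=1$, $\operatorname{rk}b\le\operatorname{rk}a$ whenever $b\le a$, and
$$\operatorname{rk}\begin{pmatrix}a&c\\0&b\end{pmatrix}\ \ge\ \operatorname{rk}(a\oplus b)\ =\ \operatorname{rk}a+\operatorname{rk}b .$$

**3.2. Definition.** Put
$$w(a)=\max\{p-q:\ I_p\le a\oplus I_q\},\qquad w^*(a)=\lim_{N\to\infty}N^{-1}w(a^{\oplus N}).$$

By the rank condition, $w(a)$ lies between 0 and the number of rows of $a$. It is monotone and superadditive, so the limit exists and equals the supremum. Directly from the definitions,
$$w^*(a^{\oplus k})=k\,w^*(a),\qquad w^*(a\oplus I_q)=w^*(a)+q,\qquad w^*(a)\le\operatorname{rk}a\tag{5}$$
for every rank function.

We shall also use the following remark: *if the cokernel of $a:R^q\to R^p$ has $g$ generators, then $w(a)\ge p-g$.* Indeed, lifting the generators extends $a$ to a split surjection $R^q\oplus R^g\to R^p$. This surjection factors through $a\oplus I_g$, so $I_p\le a\oplus I_g$.

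**3.3. Lemma.** *If $x=\begin{pmatrix}a&c\\0&b\end{pmatrix}$, then $w^*(x)\ge w^*(a\oplus b)$.*

*Proof.* Suppose first that $I_p\le a\oplus b$, say $u_1av_1+u_2bv_2=I_p$. Over $R[t]$ we have
$$\begin{pmatrix}tu_1&u_2\end{pmatrix}x\begin{pmatrix}v_1\\tv_2\end{pmatrix}=t\,(I_p+t\,u_1cv_2).$$
The last factor is invertible modulo $t^{N+1}$. Hence $tI_p\le x$ over $R[t]/(t^{N+1})$.

Map this ring to the $(N+1)\times(N+1)$ matrices over $R$, sending $R$ to the scalar matrices and $t$ to the nilpotent Jordan block $J$. We obtain, over $R$,
$$I_{Np}\le J^{\oplus p}\le x^{\oplus(N+1)}.$$
Letting $N\to\infty$ gives $w^*(x)\ge p$.

Replacing $b$ by $b\oplus I_q$ and using (5), we get $w^*(x)\ge w(a\oplus b)$. Now apply this to $x^{\oplus k}$, which after a permutation is triangular with diagonal blocks $a^{\oplus k}$ and $b^{\oplus k}$. Divide by $k$ and let $k\to\infty$. $\square$

**3.4. Theorem.** *Let $R$ satisfy the rank condition. For every matrix $a$ there is a Sylvester rank function with $\operatorname{rk}a=w^*(a)$. Thus $w^*(a)=\min_{\operatorname{rk}}\operatorname{rk}a$.*

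*Proof.* Following [HL], let $\preceq$ be the transitive relation generated by $\le$ and by all pairs $x\oplus y\preceq\begin{pmatrix}x&z\\0&y\end{pmatrix}$. It is compatible with direct sums. By Lemma 3.3, $w^*$ is monotone for $\preceq$.

We claim that
$$I_k\oplus z\preceq a^{\oplus m}\oplus z\quad\text{implies}\quad k\le m\,w^*(a).\tag{6}$$
Choose $q$ with $z\le I_q$. Iterating the hypothesis gives
$$I_{Nk}\oplus z\preceq a^{\oplus Nm}\oplus z\le a^{\oplus Nm}\oplus I_q .$$
So $Nk\le Nm\,w^*(a)+q$ for all $N$, which proves (6).

Let $U$ be the rational vector space with one basis element $[x]$ for each matrix $x$, and let $e=[I_1]$. Let $\mathcal K\subset U$ consist of the non-negative rational multiples of the elements
$$\sum_j[x_j]-\sum_l[y_l],\qquad\text{where}\quad\bigoplus_ly_l\preceq\bigoplus_jx_j .$$
This is a convex cone. It contains $[x]$, $\pm[0]$ and $\pm([x\oplus y]-[x]-[y])$. It also contains $qe-[x]$ for large $q$.

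Suppose that $m[a]-ke\in\mathcal K$ with rational $m,k\ge0$. After clearing denominators, $m$ and $k$ are integers and
$$m[a]+\sum[y_l]=ke+\sum[x_j],$$
with $x_j,y_l$ as above. The two sides list the same matrices. With $z=\bigoplus x_j$ this gives $I_k\oplus z\preceq a^{\oplus m}\oplus z$. Hence $k\le m\,w^*(a)$ by (6).

Define $\theta(v)=\sup\{t\in\mathbb Q:\ v-te\in\mathcal K\}$ for $v\in U$. This function is greater than $-\infty$, superadditive and positively homogeneous. The preceding paragraph shows that $\theta(0)=0$, so that $\theta$ is finite, and that $\theta([a])\le w^*(a)$.

By the Hahn–Banach theorem there is a $\mathbb Q$-linear map $\xi:U\to\mathbb R$ with $\xi\ge\theta$ and $\xi([a])=\theta([a])$. Then $\xi\ge0$ on $\mathcal K$, and $\xi(\pm e)\ge\pm1$ gives $\xi(e)=1$. Hence $\operatorname{rk}x=\xi([x])$ is a Sylvester rank function with $\operatorname{rk}a\le w^*(a)$. The opposite inequality is in (5). $\square$

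**3.5. Corollary.** *A ring has a Sylvester rank function if and only if it satisfies the rank condition.*

Necessity is clear, and sufficiency is contained in 3.4. This answers the question in [HL, § 3].

We need a uniform version of Theorem 3.4. Fix matrices $a_1,\dots,a_n$, each with at most $L$ rows. For $y\in\mathbb Z_{\ge0}^n$ put
$$|y|=\sum y_l,\qquad a_y=\bigoplus a_l^{\oplus y_l},\qquad\varphi(y)=w^*(a_y)=\min_{\operatorname{rk}}\sum y_l\operatorname{rk}a_l .$$
The last expression shows that $\varphi$ is homogeneous and that $|\varphi(y)-\varphi(y')|\le L\sum|y_l-y'_l|$.

**3.6. Proposition.** *For each $\varepsilon>0$ there is an integer $K$ such that, for every $y$, one has $I_p\le a_y\oplus I_K$ for some integer $p\ge\max\{0,\varphi(y)-\varepsilon|y|\}$.*

*Proof.* Fix an integer $T\ge(nL+1)/\varepsilon$. There are only finitely many vectors $v$ with $|v|\le T$. So we can choose $N$ and $q$ such that, for all of them,
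$$I_{w_v}\oplus I_q\le a_v^{\oplus N}\oplus I_q,\qquad w_v\ge\max\{0,N(\varphi(v)-1)\}.$$
By iteration, $I_{jw_v}\oplus I_q\le a_v^{\oplus jN}\oplus I_q$ for all $j\ge0$.

Given $y\ne0$, put $t=\lceil|y|/T\rceil$, $v_l=\lfloor y_l/t\rfloor$ and $j=\lfloor t/N\rfloor$. Then $|v|\le T$ and $a_v^{\oplus jN}\le a_y$. Moreover,
$$jw_v\ \ge\ t\varphi(v)-NLT-t\ \ge\ \varphi(y)-(nL+1)t-NLT\ \ge\ \varphi(y)-\varepsilon|y|-K_0,$$
where $K_0=nL+1+NLT$. Take $K=q+K_0$ and $p=jw_v+K$. $\square$

## § 4. The Morse inequalities of rank functions

We now take $R=\mathbb Z\pi$, and compare the inequalities given by rank functions with those of § 2.

**4.1.** Let $C$ be a finite free complex over $R$ with ranks $c_i$. Put
$$b_i(C;\operatorname{rk})=c_i-\operatorname{rk}\partial_i-\operatorname{rk}\partial_{i+1}.$$
Then
$$s_i(b(C;\operatorname{rk}))=s_i(c)-\operatorname{rk}\partial_{i+1}.\tag{7}$$

These numbers are homotopy invariants. To see this, denote by $E_j$ the complex $\mathrm{id}:R\to R$ in degrees $j$ and $j-1$. The quantity (7) is independent of bases, is additive, and vanishes on $E_j$. A contractible finite free complex is a sum of identity maps of stably free modules. It becomes a sum of complexes $E_j$ after adding some $E_j$, so (7) vanishes on it as well. Finally, the mapping cylinder of a homotopy equivalence $u:C\to D$ is isomorphic both to $C\oplus\operatorname{Cone}(u)$ and to $D\oplus\operatorname{Cone}(\mathrm{id}_C)$.

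Thus $b_i(X;\operatorname{rk})$ is well defined. By Theorem 3.4 the maximum in (2) is attained, and
$$\beta_i(X)=s_i(c)-w^*(\partial_{i+1})\tag{8}$$
for any cell structure on $X$. Finite-dimensional representations over fields or skew fields define rank functions, and so do the bimodules $M$. The corresponding $b_i$ are the usual twisted and $L^2$ Betti numbers, divided by the rank of the coefficients.

**4.2. Theorem.** *Every Morse function on $X$ satisfies $s_i(f)\ge\beta_i(X)$. Moreover, for every $\mathcal A$ and every $M$ of rank $r$,*
$$\nu_i(X,M)\ \le\ r\,\beta_i(X)+1 .$$

*Proof.* The first statement follows from (8), applied to the cell structure defined by $f$.

For the second, let $\partial=\partial_{i+1}$ and $\varepsilon>0$. Choose $N$, $q$, an integer $w\ge N(w^*(\partial)-\varepsilon)$, and homomorphisms $u,v$ such that $u\circ(\partial^{\oplus N}\oplus I_q)\circ v=I_{w+q}$. Tensor everything with $M$, and put
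$$\mathcal Y=(\partial:M\otimes_\pi C_{i+1}\to M\otimes_\pi C_i).$$
The target of $\partial^{\oplus N}\oplus I_q$ is the direct sum of $\ker u$ and the image of $(\partial^{\oplus N}\oplus I_q)\circ v$. Hence $\ker u$ has dimension $r(Nc_i-w)$ and maps onto $\mathcal Y^{\oplus N}$. By Lemma 1.3,
$$F_{\mathcal Y}(\lambda)\le r(c_i-w/N)\quad\text{for some }\lambda>0 .$$

On the other hand, $F_{\mathcal Y}=F_{\mathcal H_i}+\operatorname{Dim}Z_i^\perp$. By (4), $\operatorname{Dim}Z_i^\perp=r\,s_{i-1}(c)-s_{i-1}(h)$. Therefore
$$F_{\mathcal H_i}(\lambda)-s_{i-1}(h)\ \le\ r\,(s_i(c)-w/N)\ \le\ r\,(\beta_i(X)+\varepsilon).$$
So $\nu_i<r(\beta_i+\varepsilon)+1$ for every $\varepsilon>0$. $\square$

Thus the most that extended homology can add to (2) is to make the inequality strict.

**4.3. Abelian groups.** We use a theorem of O. Forster [Fo]. Over a commutative noetherian ring of Krull dimension $d$, a finitely generated module which is locally generated by $g$ elements is generated by $g+d$ elements.

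Let $\pi$ be abelian and let $a:R^q\to R^p$. Let $g$ be the largest dimension of $\operatorname{coker}a$ reduced modulo a maximal ideal of $R$. Then $(\operatorname{coker}a)^{\oplus N}$ has $Ng+d$ generators, so $w^*(a)\ge p-g$ by 3.2. Hence the maxima in (2) and (3) are attained at one-dimensional representations over finite fields.

**4.4. A construction.** Let $W_0$ be a finite complex of dimension at most 2 with fundamental group $\pi$, and let $a$ be a $q\times p$ matrix over $\mathbb Z\pi$. Wedge $W_0$ with $p$ three-spheres, and attach $q$ four-cells along the rows of $a$. Call the result $W$.

Replace $W$ by a homotopy equivalent 4-dimensional polyhedron in $\mathbb R^{10}$. Let $X(a)$ be the boundary of a smooth regular neighbourhood of it. This is a closed 9-manifold, and the neighbourhood is obtained from it by attaching cells of dimension at least 6. So $X(a)$ has fundamental group $\pi$, and in degrees at most 3 all our invariants agree with those of $W$. Since $\partial_3=0$ for $W$, we obtain
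$$\beta_3+\beta_2=p-w^*(a),\qquad\nu_3+\nu_2=\mu(a:M^q\to M^p).\tag{9}$$

**4.5. Example.** Let $\pi$ be Houghton's group $H_3$. It is finitely presented [Br] and amenable, and it contains the infinite finitary alternating group. Let $g$ be an involution in this simple subgroup. By Malcev's theorem, $g$ acts trivially in every finite-dimensional representation over a field.

Let $a$ be the direct sum of $t$ copies of the column with entries $3$ and $1+g$. It becomes surjective over every bimodule $M$, since 3 is invertible there. It also becomes surjective in every finite-dimensional representation over a field, since 3 and 2 are coprime. So none of these coefficients gives a positive bound for $m_3$ on $X(a)$.

However, averaging $\mathbb F_3$-dimensions over Følner sets defines a rank function, cf. [E]. Taking the Følner sets to be unions of cosets of $\{1,g\}$, we find $\operatorname{rk}a=t/2$. By (9) and Theorem 4.2, $m_3(f)\ge t/2$.

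## § 5. Asymptotic exactness

In this section we prove the main theorem. The identity blocks provided by § 3 will be turned into cancelling pairs of handles.

**5.1.** Consider the following moves on a based complex over $R=\mathbb Z\pi$:

(a) adding a summand $E_i$;

(b) changing the basis in one degree by an elementary matrix;

(c) deleting a summand $E_i$ spanned by two basis elements.

We use the handle lemmas from the proof of the $s$-cobordism theorem [Ke], [Sh] in the following form. *Let a closed connected manifold of dimension $\ell\ge6$ have a handle decomposition ordered by index. Any move on its based chain complex which involves only degrees between 3 and $\ell-3$ is realized by a change of the decomposition.* The three moves are the birth of a pair, handle sliding, and cancellation by the Whitney trick.

Deleting $E_i$ lowers $s_{i-1}$ by one and leaves the other $s_j$ unchanged.

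**5.2. Lemma.** *Let $B$ be a finite based complex with $I_{p_i}\le\partial_i$ for all $i$, and let $N\ge1$. After moves (b), one can delete from $B^{\oplus N(N+1)}$ simultaneously $N(N-1)p_i$ copies of $E_i$ for every $i$.*

*Proof.* Choose $v_i:R^{p_i}\to B_i$ and $u_i:B_{i-1}\to R^{p_i}$ with $u_i\circ\partial_i\circ v_i=\mathrm{id}$. Let $E=\bigoplus E_i^{\oplus p_i}$. In degree $i$ it is $R^{p_i}\oplus R^{p_{i+1}}$, and its differential is $(x,y)\mapsto(0,x)$. The formulas
$$(x,y)\mapsto v_ix+\partial v_{i+1}y,\qquad z\mapsto(u_i\partial z,\ u_{i+1}z)$$
define chain maps $E\to B$ and $B\to E$. Their composite is the automorphism $(x,y)\mapsto(x,\ y+u_{i+1}v_ix)$. Hence $B\simeq B'\oplus E$ for some complex $B'$.

Put $e_i=p_i+p_{i+1}$. Then $B'_i\oplus R^{e_i}\simeq R^{e_i}\oplus R^{k_i}$, where $k_i=\operatorname{rank}B_i-e_i\ge0$. By induction, $(B_i')^{\oplus N}\oplus R^{e_i}$ is free. So $D=(B')^{\oplus N}\oplus E$ is a free complex, and
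$$B^{\oplus N}\simeq D\oplus E^{\oplus(N-1)}.$$

Let $g_i$ be the matrix which changes the given basis of $B_i^{\oplus N}$ to a basis adapted to this decomposition. On the sum of $N+1$ copies of $B^{\oplus N}$, change the basis by $\operatorname{diag}(g_i,\dots,g_i,g_i^{-N})$. This is a product of block matrices of the form $\operatorname{diag}(g_i,g_i^{-1})$. By Whitehead's lemma it is therefore a product of elementary matrices. Each of the first $N$ copies now contains $E^{\oplus(N-1)}$ as a based summand. $\square$

**5.3. Theorem.** *Let $X$ be a closed connected manifold of dimension $n$, and let $\varepsilon>0$. There is a constant $K$, depending only on $X$ and $\varepsilon$, with the following property. For every closed 2-connected manifold $Y$ of dimension at least 6 with torsion-free homology, there is a Morse function $F$ on $X\times Y$ such that, for all $i$,*
$$\beta_i(X\times Y)\ \le\ s_i(F)\ \le\ \beta_i(X\times Y)+\varepsilon\sum_{l=0}^{n-1}b_{i-l}(Y)+K .$$

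*Proof.* The left inequality is Theorem 4.2.

Let $C$ be the complex of a handle decomposition of $X$, with ranks $c_l\le L$. We use the notation preceding 3.6, with $a_l=\partial_l$ for $1\le l\le n$. Put $d=\dim Y$, $\ell=n+d$ and $y_j=b_j(Y)$.

By Smale's theorem [Sm, Theorem 6.1], $Y$ has a handle decomposition with $y_j$ handles of index $j$. Its differential is then zero. The product decomposition of $X\times Y$, reordered by index, has the based complex
$$\hat C=\bigoplus_jC[j]^{\oplus y_j},\qquad C[j]_i=C_{i-j}.$$
Denote its ranks by $\hat c_i$, and put $y^{(i)}=(y_{i-1},\dots,y_{i-n})$. Apart from zero rows and columns, the $i$-th differential of $\hat C$ is $a_{y^{(i)}}$. By (8),
$$\beta_{i-1}(X\times Y)=s_{i-1}(\hat c)-\varphi(y^{(i)}).\tag{10}$$

Let $K_1$ be the constant of Proposition 3.6 for $\varepsilon/2$. Choose $N\ge2$ with $2L/(N+1)\le\varepsilon/2$. Put $N'=N(N+1)$ and $x_j=\lfloor y_j/N'\rfloor$, and define $x^{(i)}$ in the same way as $y^{(i)}$.

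Since $Y$ is 2-connected, $x_j=0$ unless $3\le j\le d-3$. Hence the complex
$$B=\bigoplus_jC[j]^{\oplus x_j}\ \oplus\ \bigoplus_{i=4}^{\ell-3}E_i^{\oplus K_1}$$
lies in degrees from 3 to $\ell-3$. Add to $\hat C$, by moves (a), $N'K_1$ copies of $E_i$ for each $4\le i\le\ell-3$. The new complex contains $B^{\oplus N'}$ as a based direct summand.

For $4\le i\le\ell-3$, Proposition 3.6 gives $I_{p_i}\le\partial_i^B$ with
$$p_i\ge\varphi(x^{(i)})-\tfrac{\varepsilon}{2}|x^{(i)}| .$$
For the other $i$ we have $x^{(i)}=0$, and we take $p_i=0$. Apply Lemma 5.2 to the summand $B^{\oplus N'}$. By 5.1 all the moves are realized on $X\times Y$. Let $F$ be a Morse function for the resulting decomposition.

The number of copies of $E_i$ deleted, minus the number added, is at least $N(N-1)p_i-N'K_1$. We have $N(N-1)=N'\big(1-\frac2{N+1}\big)$ and $\varphi(x^{(i)})\le L|x^{(i)}|$. Therefore
$$N(N-1)p_i\ \ge\ N'\varphi(x^{(i)})-\varepsilon N'|x^{(i)}|\ \ge\ \varphi(y^{(i)})-nLN'-\varepsilon|y^{(i)}| .$$
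Together with (10), this gives
$$s_{i-1}(F)\ \le\ \beta_{i-1}(X\times Y)+\varepsilon|y^{(i)}|+N'(nL+K_1).$$
The last term does not depend on $Y$. $\square$

**5.4. Corollary.** *Let $Y_k$ be the connected sum of $k$ copies of $S^3\times S^3$. There are Morse functions $F_k$ on $X\times Y_k$ such that, for all $i$,*
$$\frac{s_{i+3}(F_k)}{2k}\to\beta_i(X),\qquad\frac{m_{i+3}(F_k)}{2k}\to\beta_i(X)+\beta_{i-1}(X).$$
*No sequence of Morse functions has smaller lower limits.*

*Proof.* Here $\hat C=C\oplus C[3]^{\oplus2k}\oplus C[6]$. So $\beta_{i+3}(X\times Y_k)=2k\,\beta_i(X)+O(1)$. Apply Theorem 5.3 with $\varepsilon$ tending slowly to zero. The last statement follows from Theorem 4.2. $\square$

Thus (2) is the strongest system of its kind. Suppose that numbers $\gamma_i(X)$ give valid inequalities $s_i(f)\ge\gamma_i(X)$ on all closed manifolds. Suppose also that $\gamma_{i+3}(X\times Y_k)\ge2k\,\gamma_i(X)-o(k)$, as a Künneth formula would imply. Then $\gamma_i(X)\le\beta_i(X)$.

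**5.5. Corollary.** *Formula (3) holds for every closed connected manifold $X$.*

*Proof.* Let $Y=(S^3\times S^4)^k$, so that $\sum y_jt^j=(1+t^3)^k(1+t^4)^k$. Sum the inequalities of Theorems 4.2 and 5.3 over $0\le i\le n+7k$, and use (10). The constants contribute only $O(k)$, and $\varepsilon$ is arbitrary. Hence
$$\mathcal M(X\times Y)=4^k\sum_lc_l-2\sum_i\varphi(y^{(i)})+o(4^k).$$

The absolute values of the coefficients of $(1-t^m)(1+t^m)^k$ add up to $2\binom{k}{\lfloor k/2\rfloor}$. Since $1-t=(1-t^4)-t(1-t^3)$, it follows that
$$\sum_j|y_j-y_{j-1}|\ \le\ 4\cdot2^k\binom{k}{\lfloor k/2\rfloor}=o(4^k).$$
Also $|\varphi(y^{(i)})-y_i\,\varphi(1,\dots,1)|\le L\sum_{l=1}^n|y_{i-l}-y_i|$. Therefore
$$\sum_i\varphi(y^{(i)})=4^k\varphi(1,\dots,1)+o(4^k).$$
The limit in (3) is thus $\sum c_l-2\min_{\operatorname{rk}}\sum\operatorname{rk}\partial_l$, which equals $\max_{\operatorname{rk}}\sum b_l(X;\operatorname{rk})$. $\square$

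## § 6. An inequality which goes beyond dimension

On $X$ itself there may be further critical points, which no rank function detects. We find some of them by letting the coefficients vary in a family.

**6.1. Theorem.** *Let $\rho_\sigma:\pi\to GL_r(\mathbb C)$ be a continuous family of representations, parametrized by a connected finite polyhedron $\Sigma$. Suppose that $\dim H_i(X;\rho_\sigma)=b$ for all $\sigma$. Then these spaces form a vector bundle $\mathcal V$ over $\Sigma$. If the inverse of the total Chern class $c(\mathcal V)$ has a non-zero component in $H^{2k}(\Sigma;\mathbb Z)$, then every Morse function satisfies*
$$r\,m_i(f)\ \ge\ b+k .$$

*Proof.* The twisted Morse complexes form a complex of trivial bundles over $\Sigma$. The ranks of $\partial_i$ and $\partial_{i+1}$ are lower semicontinuous and have constant sum, so both are constant. Thus the cycles and the boundaries are subbundles, and their quotient $\mathcal V$ is a direct summand of the trivial bundle of rank $r\,m_i(f)$.

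A chain homotopy equivalence over $\mathbb Z\pi$ induces an isomorphism of these quotients, so $\mathcal V$ does not depend on $f$. A complement of $\mathcal V$ has rank $r\,m_i(f)-b$ and total Chern class $c(\mathcal V)^{-1}$. Its rank is therefore at least $k$. $\square$

**6.2. Theorem.** *For every $t\ge1$ there is a closed 9-manifold $X$, with fundamental group free of rank 3, on which Theorem 6.1 gives $m_3(f)\ge1+t/2$, while*
$$\beta_3(X)+\beta_2(X)\le2 .$$
*For every $\mathcal A$ and $M$, the bounds for $m_3(f)$ given by (1) and by Theorem 2.4 are at most 4.*

*Proof.* Put $k=3t^2$ and $r=6t$. Let $S$ be the commutative ring with generators $x_j,y_j,z_j$, $1\le j\le k$, and relations $x_j(1-x_j)=y_jz_j$. Its Krull dimension is at most $3k+1$. The Kronecker product of the $k$ idempotents
$$\begin{pmatrix}x_j&y_j\\z_j&1-x_j\end{pmatrix}$$
defines a projective $S$-module $Q$ of rank one, with $p=2^k$ generators.

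Let $\Lambda$ be the ring of $r\times r$ matrices over $S$. Arrange the $9t^2$ generators of $S$ in a $3t\times3t$ matrix $G$. Consider three units of $\Lambda$: the cyclic permutation matrix, the elementary matrix with an extra 1 in position $(1,2)$, and $\begin{pmatrix}I&G\\0&I\end{pmatrix}$. The first two generate all the matrix units, and then the third supplies the generators of $S$. So they define a surjection $\psi:R=\mathbb Z\pi\to\Lambda$, where $\pi$ is free of rank 3.

Put $Q'=\Lambda\otimes_SQ$ and $N=3k+1$. By Forster's theorem (see 4.3), $Q^{\oplus N}$ has $2N$ generators. Hence $(Q')^{\oplus N}$ has $2N$ generators over $\Lambda$, and so over $R$.

Write $Q'=R^p/J$. A sufficiently large finitely generated submodule $J'\subset J$ has the following two properties.

(i) The module $(R^p/J')^{\oplus N}$ has $2N$ generators. Indeed, only finitely many relations are needed to express the standard generators through the $2N$ chosen ones.

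(ii) $\Lambda\otimes_R(R^p/J')=Q'$. Indeed, $Q'$ is projective over $\Lambda$, so the kernel $\psi(J)$ of $\Lambda^p\to Q'$ is finitely generated.

Let $a$ be a matrix whose rows generate $J'$. Let $X=X(a)$ be as in 4.4, with $W_0$ a wedge of three circles. By (i) and 3.2, $w^*(a)\ge p-2$. So $\beta_3+\beta_2\le2$ by (9). The last statement of the theorem follows from this, Theorem 4.2 and Corollary 2.3.

Now let $\Sigma=(S^2)^k$. To a point with coordinates $(u_j,v_j)\in S^2\subset\mathbb R\times\mathbb C$ assign the homomorphism $\sigma:S\to\mathbb C$ given by
$$x_j\mapsto(1+u_j)/2,\qquad y_j\mapsto v_j/2,\qquad z_j\mapsto\bar v_j/2 .$$
Let $\rho_\sigma=\sigma\circ\psi$. By (ii), $H_3(X;\rho_\sigma)=(\mathbb C\otimes_SQ)^{\oplus r}$, where $S$ acts on $\mathbb C$ through $\sigma$. Thus $\mathcal V=\mathcal L^{\oplus r}$, where $\mathcal L$ is the exterior tensor product of Hopf line bundles on the factors.

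We have $c_1(\mathcal L)=\eta_1+\dots+\eta_k$, with $\eta_j$ a generator of $H^2$ of the $j$-th sphere. The component of degree $2k$ of $(1+c_1(\mathcal L))^{-r}$ is
$$\binom{-r}{k}\,k!\ \eta_1\cdots\eta_k\ \ne\ 0 .$$
Theorem 6.1 now gives $m_3(f)\ge1+k/r=1+t/2$. $\square$

So for a fixed fundamental group and a fixed dimension, the bound for $m_i(f)$ given by (2) need not be exact on $X$, even up to a constant factor. By Corollary 5.4, the excess disappears asymptotically on the products $X\times Y_k$.
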